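\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\G}{\mathsf G}
\newcommand{\sL}{\mathsf L}
\newcommand{\N}{\mathsf N}
\newcommand{\Mo}{\mathsf{Mo}}
\newcommand{\GCg}{\mathsf{GC}_{(g)}}
\newcommand{\fG}{\mathfrak G}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fr}{\mathfrak r}
\newcommand{\spp}{\mathfrak{sp}'}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Graph complexes of surfaces and functors on finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

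\begin{abstract}
Felder identified the degree zero cohomology of the Campos--Willwacher graph complex of a closed surface with a higher genus Grothendieck--Teichm\"uller Lie algebra, and showed that the graph cohomology is zero in negative degrees. We give a short proof which uses no operadic deformation theory. It rests on the fact that internally connected graphs resolve Bezrukavnikov's Lie algebras by injective functors on finite sets. The proof also shows that the identification respects the Lie brackets, as Felder conjectured.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Sigma_g$ be a closed orientable surface of genus $g\geq 1$. The configuration spaces of framed points in $\Sigma_g$ have two algebraic models of very different size. The small one goes back to Bezrukavnikov \cite{Bez} and is governed by finitely presented Lie algebras $\ft(n)=\ft_{(g)}(n)$. The large one, due to Campos, Idrissi and Willwacher \cite{CW,CIW}, consists of graphs decorated by homology classes of $\Sigma_g$. It is acted on by a dg Lie algebra $\GCg$ of connected decorated graphs, and by its extension
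\[
\fG=\spp(H^*)\ltimes \GCg
\]
by certain linear maps of the decorations.

For the plane, Willwacher \cite{Wil} showed that the corresponding graph complex has the Grothendieck--Teichm\"uller Lie algebra as its zeroth cohomology. Felder \cite{Fel} found the analogue for surfaces. He defined a space $Z_{(g)}$ of derivations of $\ft(2)$ by explicit equations, a subspace $B_{(g)}$ of inner derivations, and the quotient $\fr_{(g)}=Z_{(g)}/B_{(g)}$. Our purpose is to give a short proof of his main result \cite[Theorem 2]{Fel}.

\begin{thm}[Theorem \ref{thm:main}]
For all $g\geq 1$ we have $H^0(\fG)\cong \fr_{(g)}$. The group $H^{-1}(\fG)$ is $\spp_{-1}(H^*)\cong\K^2$ for $g=1$ and zero for $g\geq2$. Moreover $H^i(\fG)=0$ for $i<-1$, and $H^i(\GCg)=0$ for $i<0$.
\end{thm}

The proof in \cite{Fel} passes through a deformation complex of Hopf cooperadic comodules. That complex is then reduced by means of Harrison complexes, the Koszul dual of the Batalin--Vilkovisky operad, a long series of nested spectral sequences and lists of low degree classes. We replace all of this by one observation. A graph with $k$ edges ending on a set $S$ of external vertices is a graph with $k$ free ends together with a map $\{1,\dots,k\}\to S$. For this reason the complex $\sL(S)$ of internally connected graphs consists of \emph{injective} functors of $S$. Its cohomology is known to be $\ft(S)$, so it is an injective resolution. A one-line homotopy identifies $\fG$, in the degrees of interest, with a twisted complex of natural transformations into $\sL$. The vanishing statements now come from the absence of negative Ext groups, and $Z_{(g)}$ comes from $\mathrm{Ext}^0=\Hom$.

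Our isomorphism is induced by the action of $\fG$ on the graph model. This gives the following statement, which is a conjecture in \cite[Section 9]{Fel}.

\begin{cor}[Corollary \ref{cor:Lie}]
The isomorphism $H^0(\fG)\cong\fr_{(g)}$ is an isomorphism of Lie algebras.
\end{cor}

The argument also covers the non-framed complex in genus one, and so recovers Enriquez' elliptic Lie algebra \cite{Enr} as in \cite[Corollary 3]{Fel}.

\begin{cor}[Corollary \ref{cor:ell}]
We have $H^0(\spp(H^*)\ltimes\mathsf{GC}_{(1)}^{\circlearrowleft})\cong\fr^{ell}$.
\end{cor}

\begin{rem}
We take only definitions from \cite{Fel}. Like Felder, we use two earlier theorems on the configuration spaces of a fixed number of points (Theorems \ref{thm:CW} and \ref{thm:Bez}). For two small points we also use the infinitesimal Fadell--Neuwirth sequence (Theorem \ref{thm:free}). Felder's comparison of $\fG$ with the deformation complex \cite[Theorem 1]{Fel} is bypassed, and we do not reprove it.
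\end{rem}

\begin{rem}
Several ideas come from earlier work. Internally connected graphs were introduced by \v Severa and Willwacher \cite{SW}. Arone and Turchin \cite{AT} obtained hairy graph complexes from injective resolutions of functors on finite sets, in the setting of Pirashvili's higher Hochschild homology \cite{Pir}; see also \cite{TW}, and \cite{FTW} for hairs decorated by a commutative algebra. Our auxiliary complex has the same underlying space as Felder's hairy graph complex. Proposition \ref{prop:F} is the counterpart of his comparison of that complex with $\fG$, which was suggested by Willwacher and modelled on \cite{FW}. What we add is the use of injectivity to pass directly from there to $\fr_{(g)}$. For the vanishing in negative degrees when $g\geq2$ see also \cite{FNW}, and for the relation of $\fG$ to embedding calculus see \cite{NW}.
\end{rem}

\subsection{Structure of the paper}
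Section \ref{sec:prelim} contains the facts we need about functors on finite sets. Sections \ref{sec:graphs} and \ref{sec:Bez} recall the two models, and Section \ref{sec:grt} recalls $\fr_{(g)}$. The theorem is proved in Section \ref{sec:proof} and the corollaries in Section \ref{sec:cor}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}
The ground field $\K$ has characteristic zero, differentials have degree $+1$, and the Koszul sign rule applies. Our complexes have a second grading, the \emph{weight}, which the differentials preserve. They are finite dimensional in each degree and weight, and $V^\vee$ denotes the bigraded dual. We argue one weight at a time. Taking the product over all weights gives the statements for formal series of graphs and completed Lie algebras.

The algebra $H=H^\bullet(\Sigma_g;\K)$ has the basis $1,a_l,b_l,\nu$ ($1\leq l\leq g$), with $a_lb_l=\nu$. Put $\cB=\{a_1,b_1,\dots,a_g,b_g\}$, and write $cc'=\epsilon(c,c')\nu$ for $c,c'\in\cB$. For a finite set $S$ let $A(S)=H^{\otimes S}$, let $A_p(S)$ be its part of degree $p$, and let $h^{(i)}$ denote $h\in H$ placed in the $i$-th factor. The diagonal classes
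\[
\Delta^{(ij)}=\nu^{(i)}+\nu^{(j)}-\sum_l\big(a_l^{(i)}b_l^{(j)}-b_l^{(i)}a_l^{(j)}\big)
\]
satisfy
\begin{equation}\label{eq:diag}
\Delta^{(ij)}h^{(i)}=\Delta^{(ij)}h^{(j)},\qquad \Delta^{(ii)}=(2-2g)\nu^{(i)}.
\end{equation}
A sum $\sum_{i\leq j}$ runs over unordered pairs, with $i=j$ allowed.

\subsection{Functors on finite sets}
A \emph{module} is a contravariant functor $M$ from non-empty finite sets, with all maps, to vector spaces. We write $M(n)$ for $M(\{1,\dots,n\})$. For $\phi:T\to S$ and $\theta\in M(S)$ we write $\theta^\phi\in M(T)$ for the image. If $S=\{1,\dots,n\}$, we also denote it by listing the fibres of $\phi$, as in $\theta^{12,3}$. Pulling back along $S\setminus\{i\}\subset S$ is called \emph{forgetting} $i$.

Let $P$ be a covariant functor with finite dimensional values. The space of \emph{natural families} is
\[
\langle M,P\rangle=\big\{(\xi_S\in M(S)\otimes P(S))_S \ \big|\ \xi_S^\phi=\phi_*\xi_T\text{ for all }\phi:T\to S\big\}=\Hom(P^*,M).
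\]
Our main example is $P=A$, where $\phi_*$ is the algebra map $h^{(j)}\mapsto h^{(\phi(j))}$.

For $k\geq1$ let $I_k(S)$ be the space of functions on the set of maps $u:\{1,\dots,k\}\to S$, with its basis $\delta_u$. It is the dual of a representable functor, so the Yoneda lemma gives $\Hom(M,I_k)=M(k)^*$. This is exact in $M$. Hence \emph{$I_k$ is an injective module}, and
\begin{equation}\label{eq:yoneda}
P(k)\xrightarrow{\ \cong\ }\langle I_k,P\rangle,\qquad p\mapsto\sum_u\delta_u\otimes u_*p.
\end{equation}

\begin{lemma}\label{lem:inj}
Let $L$ be a bounded below complex of injective modules whose cohomology lies in degree $-1$. Then $H^q\langle L,P\rangle=0$ for $q<-1$, and $H^{-1}\langle L,P\rangle=\langle H^{-1}(L),P\rangle$.
\end{lemma}

\begin{proof}
Suppose $L$ begins in degree $q<-1$. Then $L^q\to L^{q+1}$ is a monomorphism out of an injective, so it splits. Thus $L$ is the direct sum of a contractible complex and a complex of injectives beginning in degree $q+1$. We may therefore assume that $L$ begins in degree $-1$, and the claim follows from the left exactness of $\Hom(P^*,-)$.
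\end{proof}

\begin{lemma}\label{lem:low}
For every module $M$ we have $\langle M,A_0\rangle=M(1)$ and
\[
\langle M,A_1\rangle\cong\big\{(U_c)\in M(2)^{\cB}\ \big|\ U_c^{12,3}=U_c^{1,23}+U_c^{2,13}\big\}.
\]
The tuple $(U_c)$ corresponds to the family $\sum_{i,c}U_c^i\otimes c^{(i)}$, where $U_c^i=U_c^{\{i\},S\setminus\{i\}}$.
\end{lemma}

\begin{proof}
The functor $A_0$ is constant and the one-point set is terminal, which gives the first claim. A family $\sum U_c^i\otimes c^{(i)}$ is natural if and only if $(U_c^i)^\phi=\sum_{\phi(j)=i}U_c^j$ for all $\phi$. This forces $U_c^i=U_c^{\{i\},S\setminus\{i\}}$ with $U_c=U_c^1\in M(2)$, and it forces the displayed equation. Conversely, pulling that equation back along all maps $T\to\{1,2,3\}$ shows that $J\mapsto U_c^{J,T\setminus J}$ is additive on disjoint subsets of $T$. This is naturality.
\end{proof}

\section{Graph modules and complexes}\label{sec:graphs}

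We recall the definitions of \cite{CW} and \cite[Section 6]{Fel}, with one explicit choice of signs.

\subsection{The module $\G$}
The space $\G(S)$, called $\mathsf{BVGraphs}_{(g)}(S)$ in \cite{Fel}, is spanned by graphs with a set $S$ of external vertices and finitely many unlabelled internal vertices. Every connected component must contain an external vertex, and there is no condition on valences. A vertex may carry any number of decorations $f_h$, $h\in\cB\cup\{\nu\}$, of degree $-|h|$. These form a basis of the reduced homology $\overline H^*\subset H^*$. They are also written $\alpha_l=f_{a_l}$, $\beta_l=f_{b_l}$ and $\omega=f_\nu$.

We write a graph as a monomial in graded commuting symbols: $s_{uv}=s_{vu}$, of degree $-1$, for an edge, and $f_h^{(v)}$ for a decoration at $v$. Each internal vertex adds $2$ to the degree. Graphs with a tadpole $s_{vv}$ at an internal vertex are set to zero. The weight is defined by
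\begin{equation}\label{eq:weight}
\text{degree}+\text{weight}=\text{number of edges}.
\end{equation}

The graph $\Gamma^\phi$ is obtained by replacing each external vertex $i$ by the set $\phi^{-1}(i)$ and summing over all ways of reattaching its edges and decorations. For a tadpole this means $s_{ii}\mapsto\sum_{j\leq j'}s_{jj'}$ with $j,j'\in\phi^{-1}(i)$. This makes $\G$ a module. We write $\Gamma^{v\to v+n}$ for the same substitution when a vertex $v$ is replaced by $v$ and a new vertex $n$.

Let $\partial_h^v$ be the derivative with respect to $f_h^{(v)}$, and put
\[
\partial^{uv}=\partial_\nu^u+\partial_\nu^v-\sum_l\big(\partial^u_{a_l}\partial^v_{b_l}-\partial^u_{b_l}\partial^v_{a_l}\big).
\]
Let $n$ be a new internal vertex, and let $\gamma$ be a connected graph with internal vertices only. Vertex splitting, pairing and the action of $\gamma$ are given by
\begin{gather*}
d_s\Gamma=\sum_{i\in S}s_{in}\Gamma^{i\to i+n}+\frac12\sum_{v\text{ internal}}s_{vn}\Gamma^{v\to v+n},\qquad
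d_p\Gamma=-\sum_{u\leq v}s_{uv}\partial^{uv}\Gamma,\\
\gamma\cdot\Gamma=-\sum_{u\in\gamma,\ v\in\Gamma}s_{uv}\partial^{uv}(\gamma\,\Gamma).
\end{gather*}
The differential of $\G(S)$ is $d=d_s+d_p+z\cdot{}$, where $z$ is a single vertex decorated by $\omega-\sum_l\alpha_l\beta_l$. (Replacing $\beta_l$ by $-\beta_l$ gives the $z$ of \cite{Fel}.)

\subsection{The dg Lie algebra $\fG$}
The dg Lie algebra $\GCg$ is spanned by the graphs $\gamma$ above, with their degree raised by one. Its differential is $d_s+d_p+z\cdot{}$ and its bracket is $\gamma\cdot\gamma'$, up to the signs of the degree shift.

The Lie algebra $\spp=\spp(H^*)$ consists of the graded linear maps $\sigma:H^*\to\overline H^*$ which infinitesimally preserve the intersection pairing. It is the sum of $\mathfrak{sp}_{2g}$ in degree and weight $0$, and of a space $\spp_{-1}$ of dimension $2g$ in degree $-1$ and weight $1$. An element $\sigma$ acts on a graph by the derivation extending $\sigma|_{\overline H^*}$, plus multiplication by $\sum_v\sigma(1^*)^{(v)}$. The dg Lie algebra $\fG$ is $\spp\ltimes\GCg$, with $d\sigma=\pm\sigma\cdot z$.

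These formulas define an action of the dg Lie algebra $\fG$ on the complex $\G(S)$, which preserves weights. The differential and the action commute with the maps $\Gamma\mapsto\Gamma^\phi$. The action, and also $d_p$, graded commute with multiplication by $s_{ij}$ for $i,j\in S$.

\subsection{Internally connected graphs}
Gluing along external vertices makes $\G(S)$ a free graded commutative algebra. Its space of generators $\sL(S)$ is spanned by the \emph{internally connected} graphs. These are the $f_h^{(i)}$ and $s_{ij}$ with $i,j\in S$, and the connected graphs on internal vertices joined to $S$ by $k\geq1$ edges. Hence, as a module,
\begin{equation}\label{eq:L}
\sL=\big(\overline H^*\otimes I_1\big)\ \oplus\ (I_2)_{S_2}[1]\ \oplus\ \bigoplus_{k\geq1}(C_k\otimes I_k)_{S_k},
\end{equation}
where $C_k$ is spanned by the connected graphs on internal vertices with $k$ numbered free edges, called hairs. In the middle term $\delta_{(i,j)}$ corresponds to $s_{ij}$ if $i\neq j$, and to $2s_{ii}$ if $i=j$.

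By \eqref{eq:weight}, each weight part of $\sL$ is bounded below, and in each degree it is a finite sum of direct summands of the $I_k$. So \emph{in each weight, $\sL$ is bounded below and consists of injective modules}.

Give $\G(S)$ the coproduct for which $\sL(S)$ is the space of primitives, and let $\pr:\G(S)\to\sL(S)$ be the projection which kills $1$ and all products. The differential and the elements of $\fG$ act by coderivations; dually, they are derivations of the algebra $\G(S)^\vee$. Recall that a coderivation sends $1$ to a primitive, and that it preserves the primitives if it kills $1$. Since $d1=0$, the module $\sL$ is a subcomplex. As usual, $\sL(S)[-1]$ is an $L_\infty$-algebra, and on $H^{-1}(\sL(S))$ we obtain the Lie bracket $[u,v]=-\pr d(uv)$. The sign is chosen so that $[\alpha_l^{(i)},\beta_l^{(j)}]=s_{ij}$ for $i\neq j$.

\section{Bezrukavnikov's model}\label{sec:Bez}

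\subsection{The Lie algebras $\ft(S)$}
The Lie algebra $\ft(S)$ has generators $x_c^{(i)}$ of weight one and $t_{ij}=t_{ji}$ of weight two, for $c\in\cB$ and $i,j\in S$. We abbreviate $x_l=x_{a_l}$ and $y_l=x_{b_l}$. The $t_{ii}$ are central, and for distinct $i,j,k,k'$ we impose
\begin{gather}
[x_c^{(i)},x_{c'}^{(j)}]=\epsilon(c,c')t_{ij},\qquad \sum_l[x_l^{(i)},y_l^{(i)}]=-\sum_{j\neq i}t_{ij}-(2-2g)t_{ii},\label{eq:rel}\\
[x_c^{(k)},t_{ij}]=[x_c^{(i)}+x_c^{(j)},t_{ij}]=[t_{ik}+t_{jk},t_{ij}]=[t_{kk'},t_{ij}]=0.\notag
\end{gather}
(The two relations between $x$ and $t$ are not displayed in the definition in \cite{Fel}, but are used there.) The $\ft(S)$ form a module, with $x_c^{(i)}$ and $t_{ij}$ transforming like $f_c^{(i)}$ and $s_{ij}$. Put $\bar\ft(S)=\ft(S)/(t_{ii})_{i\in S}$ and
\[
m=\sum_{i,c}x_c^{(i)}\otimes c^{(i)}\in\ft(S)\otimes A_1(S).
\]

Let $\Mo(S)$ be the dg commutative algebra generated over $A(S)$ by elements $w_{ij}=w_{ji}$ of degree one, with $dw_{ij}=\Delta^{(ij)}$. The relations are $h^{(i)}w_{ij}=h^{(j)}w_{ij}$, and $w_{ij}w_{jk}+w_{jk}w_{ki}+w_{ki}w_{ij}=0$ for distinct $i,j,k$. It is obtained by freely adjoining the $w_{ii}$ to the subalgebra $\overline\Mo(S)$ generated by $A(S)$ and the $w_{ij}$ with $i\neq j$. We write $C(-)$ for the weight graded Chevalley--Eilenberg cochain algebra. We use the following known results.

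\begin{thm}[{\cite[Appendix A]{CW}, \cite{Idr}, \cite{CIW}}]\label{thm:CW}
The algebra map $\Phi:\G(S)^\vee\to\Mo(S)$ which kills graphs with internal vertices, and sends the duals of $f_h^{(i)}$ and $s_{ij}$ to $h^{(i)}$ and $w_{ij}$, is a quasi-isomorphism. If $g=1$ and tadpoles are allowed at all vertices, the same holds for the map to $\overline\Mo(S)$ which also kills all tadpoles.
\end{thm}

\begin{thm}[{\cite[Section 4]{Bez}}]\label{thm:Bez}
The element $m+\sum_{i<j}t_{ij}\otimes w_{ij}$ is a Maurer--Cartan element of $\bar\ft(S)\otimes\overline\Mo(S)$, and the resulting map $C(\bar\ft(S))\to\overline\Mo(S)$ is a quasi-isomorphism.
\end{thm}

\begin{thm}[{see \cite[Theorem 2.7]{ET}}]\label{thm:free}
For $|S|\geq2$, the kernel of the map $\ft(S)\to\ft(S\setminus\{i\})$ forgetting $i$ is the direct product of $\K t_{ii}$ and the free Lie algebra on the $x_c^{(i)}$ and all but one of the $t_{ij}$, $j\neq i$.
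\end{thm}

\subsection{The cohomology of $\sL$}
Theorems \ref{thm:CW} and \ref{thm:Bez} combine in a standard way.

\begin{prop}\label{prop:HL}
The cohomology of $\sL(S)$ lies in degree $-1$. The assignment $x_c^{(i)}\mapsto f_c^{(i)}$, $t_{ij}\mapsto s_{ij}$ is an isomorphism of Lie algebras $\ft(S)\cong H^{-1}(\sL(S))$, natural in $S$.
\end{prop}

\begin{proof}
Consider $m+\sum_{i\leq j}t_{ij}\otimes w_{ij}\in\ft(S)\otimes\Mo(S)$. Its curvature vanishes modulo the $t_{ii}$ by Theorem \ref{thm:Bez}. So the curvature equals its part of weight two in $\ft(S)$, namely $\sum_{i\leq j}t_{ij}\otimes\Delta^{(ij)}+\frac12[m,m]$, and this is zero by \eqref{eq:rel}. We obtain a surjection $\Xi:C(\ft(S))\to\Mo(S)$.

The left-hand sides of \eqref{eq:rel}, taken with $i<j$ in the first relation, are linearly independent in the free Lie algebra. Hence the $t_{ii}$ are linearly independent in $\ft(S)$. Thus $\Xi$ arises from the map of Theorem \ref{thm:Bez} by adjoining to both sides one odd generator for each $i\in S$. It is therefore a quasi-isomorphism.

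The algebras $\G(S)^\vee$ and $C(\ft(S))$ are cofibrant. Indeed, they are free, and the differential of a generator involves only generators with fewer edges, respectively of lower weight. So $\Phi=\Xi\Psi$ for a weight preserving quasi-isomorphism $\Psi:\G(S)^\vee\to C(\ft(S))$. A quasi-isomorphism of cofibrant augmented dg commutative algebras induces a quasi-isomorphism on indecomposables (see \cite{Hin}). The dual of $\Psi$ is thus an $L_\infty$-quasi-isomorphism $\ft(S)\to\sL(S)[-1]$. The equation $\Phi=\Xi\Psi$ in degree one says that it has the stated values on generators. Naturality can be checked on generators, where it is clear.
\end{proof}

\section{Higher genus Grothendieck--Teichm\"uller Lie algebras}\label{sec:grt}

Following \cite[Section 9]{Fel}, let $Z_{(g)}$ be the space of tuples $(U_c)\in\ft(2)^{\cB}$ such that
\begin{align}
&U_c^{1,2}+U_c^{2,1}=u_c^{12}\quad\text{for some }u_c\in\ft(1),\tag{Z1}\\
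&U_c^{12,3}=U_c^{1,23}+U_c^{2,13},\tag{Z2}\\
&[U_c^{1,23},x_{c'}^{(2)}]+[x_c^{(1)},U_{c'}^{2,13}]=0\quad\text{for }c\neq c',\tag{Z3}\\
&\textstyle\sum_l\big([U_{a_l}^{1,23},y_l^{(1)}]+[x_l^{(1)},U_{b_l}^{1,23}]\big)=0.\tag{Z4}
\end{align}
Felder lists (Z3) for one ordering of each pair $c,c'$. The other ordering follows by exchanging $1$ and $2$. Note also that (Z1) follows from (Z2) by forgetting $3$. Put
\[
B_{(g)}=\big\{([v^{12},x_c^{(1)}])_c\ \big|\ v\in\ft(1)\big\},\qquad \fr_{(g)}=Z_{(g)}/B_{(g)}.
\]
The Lie bracket on $\fr_{(g)}$ is the commutator of the derivations of $\ft(2)$ given by $x_c^{(i)}\mapsto U_c^i$ and $t_{ij}\mapsto0$.

\begin{thm}\label{thm:main}
Let $g\geq1$. Then
\[
H^0(\fG)\cong\fr_{(g)},\qquad
H^{-1}(\fG)\cong\begin{cases}\spp_{-1}\cong\K^2&g=1,\\0&g\geq2,\end{cases}\qquad
H^i(\fG)=0\ \text{ for }i<-1,
\]
and $H^i(\GCg)=0$ for all $i<0$.
\end{thm}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

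\subsection{An auxiliary complex}
Consider the space of natural families
\[
\N=\langle\sL,A\rangle\subset\langle\G,A\rangle.
\]
We give $A_p$ the weight $-p$, so that \eqref{eq:weight} still holds. Products of natural families are natural. There are two distinguished elements of $\N$, of weight zero and of degrees $0$ and $1$:
\[
\mu=\sum_{i}\sum_{h\in\cB\cup\{\nu\}}f_h^{(i)}h^{(i)},\qquad \tau=\sum_{i\leq j}s_{ij}\Delta^{(ij)}.
\]
The exponential $e^\mu$ is a finite sum for each $S$, and
\begin{equation}\label{eq:eigen}
\partial_h^ie^\mu=h^{(i)}e^\mu.
\end{equation}

\begin{lemma}\label{lem:twist}
We have $(d+\tau)e^\mu=0$, and $(d+\tau)^2=0$ on $\langle\G,A\rangle$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:eigen} gives $d_pe^\mu=-\tau e^\mu$. It also gives
\[
\partial^{ni}(z^{(n)}e^\mu)=\Big(1+\sum_cf_c^{(n)}c^{(i)}+z^{(n)}\nu^{(i)}\Big)e^\mu=\exp\Big(\sum_hf_h^{(n)}h^{(i)}\Big)e^\mu=(e^\mu)^{i\to i+n}.
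\]
Hence $z\cdot e^\mu=-d_se^\mu$, which proves the first claim.

Since $\tau$ is odd, $\tau^2=0$. It remains to show that $d(\tau Y)+\tau dY=0$ for a natural family $Y$. The only terms of $d$ which fail to anticommute with $s_{ij}$ are those of $d_s$ that move an end of this edge to the new vertex $n$. For $i=j$ they contain $s_{in}^2$ or $s_{nn}$ and vanish. For $i\neq j$ they contribute
\[
\Delta^{(ij)}s_{in}s_{jn}\big(Y_S^{i\to i+n}-Y_S^{j\to j+n}\big).
\]
By naturality, the two terms in the bracket are the images of $Y_{S\sqcup\{n\}}$ under $h^{(n)}\mapsto h^{(i)}$ and $h^{(n)}\mapsto h^{(j)}$. By \eqref{eq:diag}, their difference is killed by $\Delta^{(ij)}$.
\end{proof}

For $\xi\in\N$ and $\gamma\in\fG$ define
\[
D\xi=e^{-\mu}(d+\tau)(e^\mu\xi),\qquad F(\gamma)=e^{-\mu}(\gamma\cdot e^\mu).
\]
Multiplication by the primitive $\tau$ is a coderivation, and multiplication by $e^\mu$ is a coalgebra automorphism. So $e^{-\mu}(d+\tau)e^\mu$ and $e^{-\mu}\gamma\, e^\mu$ are coderivations, and the first one kills $1$. It follows that $D\xi$ and $F(\gamma)$ are primitive, that is, they lie in $\N$. Consequently
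\begin{equation}\label{eq:DF}
D\xi=\pr d(e^\mu\xi),\qquad F(\gamma)=\pr(\gamma\cdot e^\mu).
\end{equation}
By Lemma \ref{lem:twist} we have $D^2=0$. The action of $\gamma$ graded commutes with $\tau$, so
\[
DF(\gamma)=e^{-\mu}[d+\tau,\gamma]e^\mu=F(d\gamma).
\]
Thus $F:\fG\to(\N,D)$ is a map of complexes.

\subsection{Relation to the graph complex}

\begin{prop}\label{prop:F}
The map $F$ induces isomorphisms $H^i(\fG)\cong H^i(\N)$ for $i\leq2$.
\end{prop}

\begin{proof}
By \eqref{eq:yoneda} and \eqref{eq:L},
\[
\N=\N^\circ\oplus\N^+,\qquad \N^\circ=(\overline H^*\otimes H)\oplus S^2(H)[1],\qquad \N^+=\bigoplus_{k\geq1}(C_k\otimes H^{\otimes k})_{S_k}.
\]
So $\N^+$ is spanned by connected graphs with at least one hair, each hair being labelled by an element $h\in H$. Such a hair at $v$ stands for the factor $\eta_v(h)=\sum_is_{vi}h^{(i)}$.

Filter $\fG$ and $\N$ by the number of internal vertices plus the number of edges between internal vertices, with $\spp$ in filtration zero. By \eqref{eq:weight} the filtrations are finite in each degree and weight. The map $F$ preserves this number, and the differential of $\fG$ raises it. In $D$, the only terms that do not raise it are those of $d_p$ which involve an external vertex. Thus $\gr F$ is the direct sum of two maps $(\GCg,0)\to\N^+$ and $(\spp,0)\to\N^\circ$.

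By \eqref{eq:eigen} and \eqref{eq:DF}, both $\gr D$ on $\N^+$ and $F$ on $\GCg$ are given by the operator
\[
\kappa=-\sum_{v}\Big(\eta_v(\nu)+\eta_v(1)\partial_\nu^v+\sum_l\big(\eta_v(b_l)\partial_{a_l}^v-\eta_v(a_l)\partial^v_{b_l}\big)\Big),
\]
where $v$ runs over the internal vertices. So the cone of $\GCg\to\N^+$ is the complex of connected graphs with any number of hairs, possibly none, with differential $\kappa$. The operator $\rho=\sum_v\partial/\partial\eta_v(\nu)$ deletes a hair labelled $\nu$, and $\kappa\rho+\rho\kappa$ is minus the number of internal vertices. Hence this cone is acyclic.

On $\N^\circ$, identify $\overline H^*$ with $H^{\leq1}$ by Poincar\'e duality. Up to signs on basis vectors, $\gr D$ is then the multiplication $H^{\leq1}\otimes H\to S^2(H)$. Its cokernel is spanned by $\nu\cdot\nu$, which has degree $3$ in $\N$. Its kernel is the graded exterior square of $H^{\leq1}$, of dimension $g(2g+1)+2g=\dim\spp$. Now $F(\sigma)$ is $\sigma$ itself, viewed in $\Hom(H^*,\overline H^*)=\overline H^*\otimes H$. So the chain map $\gr F$ embeds $\spp$ in this kernel, and is onto it by dimension.

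Thus $\gr F$ is injective and the cohomology of its cokernel lies in degree $3$. The same then holds for $F$.
\end{proof}

\subsection{The cohomology of $\N$ in non-positive degrees}
Now filter $\N$ by the degree $p$ in $A$. This filtration is finite in each degree and weight, because the number of edges bounds the number of hairs. By \eqref{eq:DF},
\[
D\xi=d\xi+\pr d\Big(\sum_{i,c}f_c^{(i)}c^{(i)}\,\xi\Big)+(\text{terms raising $p$ by at least two}).
\]
The spectral sequence therefore has $E_1^{p,q}=H^q\langle\sL,A_p\rangle$. Proposition \ref{prop:HL} and Lemma \ref{lem:inj} give
\[
E_1^{p,q}=0\ \text{ for }q<-1,\qquad E_1^{p,-1}=\langle\ft,A_p\rangle,
\]
and on the row $q=-1$ the differential $d_1$ is $[m,-]$, up to a sign depending on $p$. Moreover $E_1^{0,0}=H^0(\sL(1))=0$ by Lemma \ref{lem:low}. Hence $H^i(\N)=0$ for $i<-1$, while $H^{-1}(\N)$ and $H^0(\N)$ are the cohomology groups at the first two terms of the complex
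\begin{equation}\label{eq:three}
\ft(1)\xrightarrow{\ [m,-]\ }\langle\ft,A_1\rangle\xrightarrow{\ [m,-]\ }\langle\ft,A_2\rangle\longrightarrow\cdots.
\end{equation}
It remains to write out these two maps. By Lemma \ref{lem:low}, the second term is the space of solutions of (Z2). The first map sends $v$ to $([x_c^{(1)},v^{12}])_c$, so its image is $B_{(g)}$.

\begin{lemma}\label{lem:Z}
The kernel of the second map in \eqref{eq:three} is $Z_{(g)}$.
\end{lemma}

\begin{proof}
For $U=\sum U_c^i\otimes c^{(i)}$ we have
\[
[m,U]=\sum_{i<j}\sum_{c,c'}R^{ij}_{cc'}\otimes c^{(i)}c'^{(j)}+\sum_iR^i\otimes\nu^{(i)},
\]
where
\[
R_{cc'}^{ij}=[U_c^i,x_{c'}^{(j)}]+[x_c^{(i)},U_{c'}^j],\qquad R^i=\sum_l\big([U^i_{a_l},y_l^{(i)}]+[x_l^{(i)},U^i_{b_l}]\big).
\]
For every $S$ these elements are pull-backs of $R^{12}_{cc'}$ and $R^1$ in $\ft(3)$. So $[m,U]=0$ is equivalent to (Z4) together with the equations (Z3) for all $c,c'$, including $c=c'$.

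The equations with $c=c'$ follow from the others. Indeed, if $U\in Z_{(g)}$, only the terms $R^{ij}_{cc}$ occur in $[m,U]$. Let $c^*\in\cB$ be the element with $c^*c=\pm\nu$. Since \eqref{eq:three} is a complex, $[m,[m,U]]=0$, and the coefficient of $\nu^{(1)}c^{(2)}$ in this equation reads $[x^{(1)}_{c^*},R^{12}_{cc}]=0$. Now $R^{12}_{cc}\in\ft(3)$ is killed by forgetting $1$, and also by forgetting $2$. In a free Lie algebra, a generator commutes only with its multiples. So Theorem \ref{thm:free} shows that $R^{12}_{cc}$ is a linear combination of $x_{c^*}^{(1)}$ and $t_{11}$. Forgetting $2$ is injective on such combinations, whence $R^{12}_{cc}=0$.
\end{proof}

\begin{lemma}\label{lem:ker}
The kernel of the first map in \eqref{eq:three} is zero for $g\geq2$. For $g=1$ it is spanned by $x_1$ and $y_1$.
\end{lemma}

\begin{proof}
Let $v$ be a homogeneous element of the kernel. Forgetting $2$ shows that $v$ is central in $\ft(1)$.

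For $g\geq2$ the centre is $\K t_{11}$. This is well known, and here is a proof. Let $\mathfrak f$ be the free Lie algebra on $x_1$ and on symbols $\ad_{y_1}^kx_l$, $\ad_{y_1}^ky_l$ with $k\geq0$ and $l\geq2$. Let $y_1$ act on $\mathfrak f$ by raising $k$ and by $x_1\mapsto\sum_{l\geq2}[x_l,y_l]$. Comparing presentations gives $\bar\ft(1)=\K y_1\ltimes\mathfrak f$. A central element commutes with $x_2$, so it has no $y_1$-component, because $\ad_{y_1}x_2\notin[\mathfrak f,\mathfrak f]$. It is then central in $\mathfrak f$, hence zero.

For $g=1$, the Lie algebra $\ft(1)$ has the basis $x_1,y_1,t_{11}$, and $x_1,y_1$ lie in the kernel by \eqref{eq:rel}.

Finally, for every $g$ the element $v=t_{11}$ is not in the kernel. Indeed,
\[
[v^{12},x_1^{(1)}]=[t_{12},x_1^{(1)}]=-\sum_l\big[[x_l^{(1)},y_l^{(1)}],x_1^{(1)}\big],
\]
and this is non-zero by Theorem \ref{thm:free}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
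Proposition \ref{prop:F} and Lemmas \ref{lem:Z} and \ref{lem:ker} give $H^0(\fG)\cong Z_{(g)}/B_{(g)}$ and $H^i(\fG)=0$ for $i<-1$. They also show that $H^{-1}(\fG)$ is zero for $g\geq2$, and is two-dimensional of weight one for $g=1$.

The quotient $\fG/\GCg=\spp$ vanishes in degrees below $-1$, so $H^i(\GCg)\to H^i(\fG)$ is injective for $i<0$. In $\GCg$, degree plus weight is the number of edges plus one. So $\GCg$ has no element of degree $-1$ and weight one, and $H^i(\GCg)=0$ for all $i<0$. It follows that $H^{-1}(\fG)\to\spp_{-1}$ is injective. For $g=1$ it is bijective by dimension.
\end{proof}

\section{Corollaries}\label{sec:cor}

\subsection{The Lie algebra structure}

\begin{cor}\label{cor:Lie}
The isomorphism $H^0(\fG)\cong\fr_{(g)}$ constructed above respects the Lie brackets.
\end{cor}

\begin{proof}
Let $\gamma\in\fG$ be a cocycle of degree zero, viewed as a coderivation of $\G$. Then $\gamma\cdot1$ is a cocycle of degree zero in $\langle\sL,A_0\rangle=\sL(1)$, so $\gamma\cdot1=d\lambda$ for some $\lambda\in\langle\sL,A_0\rangle$. Regard $\lambda$ as a multiplication operator and put $X=\gamma-[d,\lambda]$. This coderivation is natural in $S$, commutes with $d$ and kills $1$. It therefore induces a derivation $\bar X$ of $H^{-1}(\sL(S))=\ft(S)$.

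By \eqref{eq:DF} and Lemma \ref{lem:twist} we have $\pr(Xe^\mu)=F(\gamma)-D\lambda$. The component of this cocycle with $p=0$ vanishes, and its component with $p=1$ is $\sum X(f_c^{(i)})c^{(i)}$. So the class of $\gamma$ corresponds to the tuple $U_c=\bar X(x_c^{(1)})$. For $i\neq j$ we have $\bar X(t_{ij})=R^{ij}_{a_1b_1}=0$. Also $\bar X(t_{ii})=0$, because $X$ commutes with multiplication by $s_{ii}$. Hence $\bar X$ is the derivation attached to $U$ in Section \ref{sec:grt}.

For two cocycles $\gamma_1,\gamma_2$ we have
\[
[X_1,X_2]=[\gamma_1,\gamma_2]-[d,Y],\qquad Y=[\gamma_1,\lambda_2]+[\lambda_1,X_2].
\]
Here $Y$ is a natural coderivation of degree $-1$. Evaluating on $1$ shows that we may take $\lambda=Y(1)$ for the cocycle $[\gamma_1,\gamma_2]$. The resulting coderivation is $[X_1,X_2]+[d,Y-\lambda]$. Since $Y-\lambda$ kills $1$, it preserves $\sL$, and the second summand acts by zero on $H(\sL)$. So $[\gamma_1,\gamma_2]$ corresponds to $[\bar X_1,\bar X_2]$.
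\end{proof}

\subsection{The non-framed case for $g=1$}
For $g=1$ one may allow tadpoles at all vertices. This gives the dg Lie algebra $\mathsf{GC}^{\circlearrowleft}_{(1)}$, which acts on the corresponding version of $\G$. Enriquez' Lie algebra \cite{Enr}, in the form used in \cite{Fel}, is $\fr^{ell}=\mathfrak{sl}_2\ltimes\fr_{ell}$. Here $\fr_{ell}$ consists of the pairs $(U_c)\in\bar\ft(2)^{\cB}$, with components of weight at least two, which satisfy (Z3) for all $c,c'$, (Z4), and
\begin{equation}\label{eq:cyc}
U_c^{1,23}+U_c^{2,13}+U_c^{3,12}=0.
\end{equation}

\begin{cor}\label{cor:ell}
There is an isomorphism of Lie algebras $H^0(\spp\ltimes\mathsf{GC}_{(1)}^{\circlearrowleft})\cong\fr^{ell}$.
\end{cor}

\begin{proof}
The last sentence of Theorem \ref{thm:CW} and Theorem \ref{thm:Bez} give Proposition \ref{prop:HL} with $\bar\ft$ in place of $\ft$. The decomposition \eqref{eq:L} is unchanged. In the derivation of \eqref{eq:three}, the vanishing of internal tadpoles was used only for the terms $i=j$ in Lemma \ref{lem:twist}, and these are now absent because $\Delta^{(ii)}=0$. So $H^0$ is computed by \eqref{eq:three} for $\bar\ft$. The proof of Corollary \ref{cor:Lie} applies as well, with the $t_{ii}$ omitted.

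The Lie algebra $\bar\ft(1)$ is spanned by $x_1,y_1$, so the first map in \eqref{eq:three} is zero. Thus $H^0$ is the space of solutions of (Z2), (Z4), and (Z3) for all $c,c'$.

If the $U_c$ have weight one, (Z2) says that $U_c=\sigma(x_c)^{(1)}$ for a linear map $\sigma$ of $\K x_1\oplus\K y_1$. The remaining equations say that $\sigma\in\mathfrak{sl}_2$. If the $U_c$ have higher weight, forget $3$ in either (Z2) or \eqref{eq:cyc}. This gives $U_c^{1,2}+U_c^{2,1}=0$, since $\bar\ft(1)$ vanishes in that weight. Given this antisymmetry, (Z2) and \eqref{eq:cyc} are equivalent.
\end{proof}

\end{document}
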